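\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\hy}{\widehat{y}}

\begin{document}

\title{Euclidean flats in cluster complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arc complexes of punctured surfaces are Gromov hyperbolic. We show that this property does not extend to cluster complexes, even in a weak form: for every $d$, there is a quiver with $2d+2$ vertices whose cluster complex contains a quasi-isometrically embedded copy of $\bR^d$.
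\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Since the work of H.~Masur and Y.~Minsky \cite{MM99}, much of the geometry of mapping class groups has been derived from the Gromov hyperbolicity of complexes of curves and arcs. For arc complexes, hyperbolicity was proved in \cite{MS13}, and with a constant independent of the surface in \cite{HPW15}. Up to tagging, arc complexes are the cluster complexes of the cluster algebras associated with surfaces \cite{FST08}. Other parts of surface theory have been carried over to arbitrary cluster algebras, notably the mapping class group \cite{FG09} and the Nielsen--Thurston types of its elements \cite{Ish19}. It is thus natural to ask whether cluster complexes are negatively curved on a large scale.

Some care is needed in posing the problem, since on a surface whose only marked point lies on the boundary, twisting around the boundary adds one extra direction. We therefore ask only whether there is a universal bound on the dimension of a quasi-flat in a cluster complex (Question~\ref{ques::flats}). We know neither of a printed formulation of this question nor of an earlier answer.

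We prove that no such bound exists. To each indecomposable symmetric generalized Cartan matrix $C$ which is not of finite type, we attach a graph $\Gamma(C)$, obtained by adding some edges to the $1$-skeleton of the Coxeter complex. We show that $\Gamma(C)$ is a retract of the $1$-skeleton of an explicit cluster complex, and is therefore isometrically embedded in it (Theorem~\ref{theo::retract}). For $C$ of affine type, this gives quasi-flats of every dimension (Corollary~\ref{coro::flats}).

The quivers we use, and the action of the Weyl group on their cluster algebras, are due to R.~Inoue, T.~Ishibashi and H.~Oya \cite{IIO21}, following \cite{ILP19} and \cite{GS18}. Lattices of clusters have been studied before, for instance for the del Pezzo quivers in \cite{LM17} and \cite{BGM18}. What has to be shown here is that the remaining cluster variables, of which we have no description, create no shortcuts. We do this by studying their weights. The proper Laurent monomial property \cite{CKLP13} implies that at most one wall separates the weights of two compatible variables. The resulting dichotomy (Proposition~\ref{prop::dichotomy}) is an analogue of one conjectured by C.~Fraser and P.~Pylyavskyy \cite{FP23} for weights at the punctures of a surface. A computation with denominators, based on \cite{CL20}, then shows that no cluster variable has weight zero.

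Our quivers have no reddening sequences (Corollary~\ref{coro::reddening}), and we leave the question open for quivers which have one.

\section{Recollections}

\subsection{Cluster algebras and their complexes}
Our reference is \cite{FZ07}. Let $Q$ be a connected quiver with $n\geq 2$ vertices and without loops or $2$-cycles. Let $b_{jk}$ be the number of arrows $j\to k$ minus the number of arrows $k\to j$. We use trivial coefficients, and work in the field $\cF$ of rational functions over $\bQ$ in the initial cluster $\bx$.

For a seed with cluster $\bu=(u_1,\ldots,u_n)$ and matrix $(b_{jk})$, put $\hy_k=\prod_j u_j^{b_{jk}}$. The mutation at $k$ replaces $u_k$ by
\begin{equation}\label{eq::x}
 u_k'=u_k^{-1}(1+\hy_k)\prod_j u_j^{[-b_{jk}]_+},
\end{equation}
where $[b]_+=\max(b,0)$. By \cite[Proposition 3.9]{FZ07}, in the new seed we have
\begin{equation}\label{eq::y}
 \hy_k'=\hy_k^{\,-1},\qquad
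 \hy_j'=\hy_j\,\hy_k^{\,[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}\quad (j\neq k).
\end{equation}
Mutation preserves the connectedness of the quiver. Each cluster variable is a Laurent polynomial in each cluster, and by \eqref{eq::x} it is also a subtraction-free rational expression in that cluster.

\begin{definition}
\begin{enumerate}
 \item Two cluster variables are \emph{compatible} if some cluster contains both.
 \item The \emph{cluster complex} of $Q$ has the subsets of clusters as its simplices. We write $X(Q)$ for its $1$-skeleton, with the path metric in which edges have length $1$.
 \item A \emph{cluster automorphism} is an automorphism of $\cF$ which sends the cluster of some seed to the cluster of a seed, and induces an isomorphism between their quivers.
\end{enumerate}
\end{definition}

Cluster automorphisms commute with mutation. Hence they permute the seeds and act on $X(Q)$ by isometries. The cluster complex is the same for every choice of coefficients \cite{CKLP13}, so nothing is lost by taking them to be trivial.

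A \emph{quasi-flat} of dimension $d$ in a metric space $X$ is a map $\varphi:\bR^d\to X$ such that, for some $K\geq 1$ and all $p,q\in\bR^d$,
\[
 K^{-1}|p-q|-K\leq \dist(\varphi(p),\varphi(q))\leq K|p-q|+K.
\]
In a Gromov hyperbolic geodesic space, quasi-flats have dimension at most $1$.

\begin{question}\label{ques::flats}
Is there a bound, independent of $Q$, on the dimension of a quasi-flat in $X(Q)$?
\end{question}

We will need two theorems on cluster variables. The first is the proper Laurent monomial property.

\begin{theorem}[Corollary 3.4 of \cite{CKLP13}]\label{theo::proper}
Let $\bu$ and $\bu'$ be clusters, and let $M$ be a monomial in $\bu'$ having a factor which is not in $\bu$. Then each term of the Laurent expansion of $M$ in $\bu$ has a negative exponent.
\end{theorem}

For cluster variables $x$ and $z$ and a cluster $\bu$ containing $z$, let $d_z^{\bu}(x)$ be minus the least exponent of $z$ in the Laurent expansion of $x$ in $\bu$. The second theorem is part of Conjecture 7.4 of \cite{FZ07}.

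\begin{theorem}[\cite{CL20}]\label{theo::denominators}
The integer $d_z^{\bu}(x)$ is the same for all clusters $\bu$ containing $z$. It is non-negative if $x\neq z$.
\end{theorem}

\subsection{Weyl groups}
Let $I=\{1,\ldots,r\}$ with $r\geq 2$, and let $C=(c_{ij})_{i,j\in I}$ be an indecomposable symmetric generalized Cartan matrix. Let $V$ be the real vector space with basis $(\alpha_i)_{i\in I}$, and let $(\varpi_i)_{i\in I}$ be the dual basis of $V^*$. The Weyl group $W$ is generated by the reflections $s_j:\alpha_i\mapsto\alpha_i-c_{ij}\alpha_j$. It acts on $V^*$ by
\begin{equation}\label{eq::dual}
 (s_j\lambda)(\alpha_i)=\lambda(\alpha_i)-c_{ij}\lambda(\alpha_j).
\end{equation}
By a \emph{root} we always mean a real root $\alpha=w\alpha_i$; its reflection is $s_\alpha=ws_iw^{-1}$. We write $\Phi^+$ for the set of positive roots. An element $\lambda$ of $V^*$ is \emph{dominant} if $\lambda(\alpha_i)\geq 0$ for all $i$. The following facts can be found in \cite[Chapters 3--6]{Kac90}.
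\begin{enumerate}
 \item[(W1)] The group $W$ is defined by the relations $s_i^2=1$, $s_is_j=s_js_i$ if $c_{ij}=0$, and $s_is_js_i=s_js_is_j$ if $c_{ij}=-1$.
 \item[(W2)] Every root is positive or negative, and the only roots proportional to a root $\alpha$ are $\pm\alpha$. The reflection $s_j$ permutes $\Phi^+\setminus\{\alpha_j\}$. The length $\ell(w)$ is the number of positive roots which $w^{-1}$ makes negative.
 \item[(W3)] If $\lambda$ and $w\lambda$ are both dominant, then $w$ is a product of reflections $s_j$ with $\lambda(\alpha_j)=0$. In particular, $w\lambda=\lambda$.
 \item[(W4)] If $C$ is not of finite type, then $\Phi^+$ is infinite, and every vector $D\in\bR^I$ with $D\geq 0$ and $CD\geq 0$ satisfies $CD=0$.
 \item[(W5)] If $C$ is of affine type, then every proper subset of $\{s_1,\ldots,s_r\}$ generates a finite group, and $W$ has a subgroup of finite index isomorphic to $\bZ^{r-1}$.
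\end{enumerate}

For $\lambda\in V^*$, put $N(\lambda)=\{\alpha\in\Phi^+ \mid \lambda(\alpha)<0\}$. If this set is finite and $\lambda(\alpha_j)<0$, then (W2) gives
\begin{equation}\label{eq::descent}
 |N(s_j\lambda)|=|N(\lambda)|-1.
\end{equation}
Thus, whenever $N(\lambda)$ is finite, the orbit of $\lambda$ contains a dominant element.

\section{Weyl groups of cluster automorphisms}\label{sect::action}

The construction in this section is that of \cite{IIO21}. We include proofs, since they are short and since we will need one of the intermediate seeds.

\begin{definition}[\cite{IIO21}]
Let $m\geq 2$. The quiver $Q_m(C)$ has vertex set $I\times\bZ/m$. For each $a\in\bZ/m$, it has
\begin{itemize}
 \item one arrow $(i,a)\to(i,a+1)$ for each $i\in I$ (these arrows are omitted if $m=2$), and
 \item $-c_{ij}$ arrows $(j,a)\to(i,a)$ and $-c_{ij}$ arrows $(i,a+1)\to(j,a)$ for each pair $i<j$.
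\end{itemize}
\end{definition}

From now on, $Q=Q_m(C)$. This is a connected quiver with $n=mr$ vertices. Denote the initial cluster variables by $x_{i,a}$, and put
\[
 p_{i,a}=\prod_{j>i}x_{j,a}^{-c_{ij}}\prod_{j<i}x_{j,a+1}^{-c_{ij}},
 \qquad
 f_i=\sum_{a\in\bZ/m}\frac{p_{i,a}}{x_{i,a}\,x_{i,a+1}}.
\]
Reading off the arrows at the vertex $(i,a)$, we find that
\begin{equation}\label{eq::initial}
 \hy_{i,a}=\frac{x_{i,a-1}\,p_{i,a}}{x_{i,a+1}\,p_{i,a-1}}.
\end{equation}

Give $x_{i,a}$ the weight $\varpi_i$. A non-zero element $h$ of $\cF$ is \emph{homogeneous} if it is a quotient of homogeneous polynomials. It then has a weight $\wt(h)\in V^*$, and we write $\langle h,\alpha\rangle$ for $\wt(h)(\alpha)$. For instance, $\langle f_j,\alpha_i\rangle=-c_{ij}$ for all $i$ and $j$.

The elements \eqref{eq::initial} have weight zero. By \eqref{eq::y}, so do the $\hy_k$ of every seed. It then follows from \eqref{eq::x} that all cluster variables are homogeneous.

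\begin{lemma}\label{lemm::twins}
For each $i\in I$, there is a seed whose cluster contains $x_{i,1}$ and $f_ix_{i,1}$, and such that
\begin{enumerate}
 \item the transposition of the two corresponding vertices is an automorphism of its quiver, and
 \item every other variable $z$ of its cluster satisfies $\langle z,\alpha_i\rangle=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $l\geq 2$. A \emph{wheel} of length $l$ in a seed consists of distinct variables $x_a$ of the cluster, $a\in\bZ/l$, and of pairwise coprime monomials $p_a$ in the other variables, such that at the vertex of $x_a$ we have
\[
 \hy_a=\frac{x_{a-1}p_a}{x_{a+1}p_{a-1}}.
\]
Its \emph{sum} is $\sum_a p_a/(x_ax_{a+1})$. By \eqref{eq::initial}, the $x_{i,a}$ and $p_{i,a}$ form a wheel of length $m$ and sum $f_i$ in the initial seed.

Assume that $l\geq 3$, and mutate at the vertex of $x_a$. The new variable is
\[
 x'=\frac{x_{a-1}p_a+x_{a+1}p_{a-1}}{x_a}.
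\]
By \eqref{eq::y}, the $\hy_b$ with $b\neq a,a\pm1$ are unchanged, while
\[
 \hy_{a-1}'=\hy_{a-1}(1+\hy_a)=\frac{x_{a-2}\,x'}{x_{a+1}\,p_{a-2}},
 \qquad
 \hy_{a+1}'=\frac{\hy_{a+1}\hy_a}{1+\hy_a}=\frac{x_{a-1}\,p_{a+1}}{x_{a+2}\,x'}.
\]
Thus we get a wheel of length $l-1$ by deleting $x_a$ and replacing the two monomials $p_{a-1}$ and $p_a$ by the single monomial $x'$. It has the same sum, because
\[
 \frac{x'}{x_{a-1}x_{a+1}}=\frac{p_{a-1}}{x_{a-1}x_a}+\frac{p_a}{x_ax_{a+1}}.
\]

Apply this successively at the vertices $(i,m),\ldots,(i,3)$. At each step, the variables $x_a$ of the wheel pair to $1$ with $\alpha_i$ and all other variables of the cluster pair to $0$, so that $\langle x',\alpha_i\rangle=0$. We reach a wheel of length $2$, with variables $x_{i,1}$ and $x_{i,2}$, for which
\[
 \hy_1=p_1/p_2,\qquad \hy_2=p_2/p_1,\qquad f_i=\frac{p_1+p_2}{x_{i,1}x_{i,2}}.
\]
There are no arrows between its two vertices. Mutating at $(i,2)$ replaces $x_{i,2}$ by $(p_1+p_2)/x_{i,2}=f_ix_{i,1}$, and gives $\hy_1'=\hy_2'=p_1/p_2$. The two corresponding columns of the new skew-symmetric matrix are therefore equal, which proves (1). Property (2) holds by construction.
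\end{proof}

\begin{proposition}[\cite{IIO21}]\label{prop::action}
The group $W$ acts on $\cF$ by cluster automorphisms, in such a way that
\begin{equation}\label{eq::action}
 s_i(h)=f_i^{\langle h,\alpha_i\rangle}h
\end{equation}
for every homogeneous $h$. Moreover, $\wt(wh)=w\wt(h)$ for all $w\in W$, and $s_\alpha h=h$ for every root $\alpha$ such that $\langle h,\alpha\rangle=0$.
\end{proposition}
\begin{proof}
Put $u=x_{i,1}$ and $v=f_ix_{i,1}$. Let $s_i$ be the automorphism of $\cF$ which exchanges $u$ and $v$ and fixes the other variables of the seed of Lemma~\ref{lemm::twins}. It is a cluster automorphism of order $2$. We have $\langle u,\alpha_i\rangle=1$ and $\langle v,\alpha_i\rangle=-1$. If $\langle h,\alpha_i\rangle=a$, then $hu^{-a}$ pairs to zero with $\alpha_i$, so it is a rational function of $uv$ and of the other variables of the seed. It is thus fixed by $s_i$, and $s_i(h)=(v/u)^ah$. This is \eqref{eq::action}.

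We check the remaining relations of (W1) on homogeneous elements, which generate $\cF$. Let $a=\langle h,\alpha_i\rangle$ and $b=\langle h,\alpha_j\rangle$. If $c_{ij}=0$, then $s_is_j(h)=f_i^af_j^bh$. If $c_{ij}=-1$, then $s_i(f_i)=f_i^{-1}$ and $s_i(f_j)=s_j(f_i)=f_if_j$, so that $s_is_js_i(h)=(f_if_j)^{a+b}h$. Both expressions are unchanged when the roles of $i$ and $j$ are exchanged.

The equality $\wt(s_jh)=s_j\wt(h)$ follows by comparing \eqref{eq::action} with \eqref{eq::dual}. Finally, if $\alpha=w\alpha_i$ and $\langle h,\alpha\rangle=0$, then $\langle w^{-1}h,\alpha_i\rangle=0$. Hence $s_i$ fixes $w^{-1}h$, and $s_\alpha$ fixes $h$.
\end{proof}

\section{Weights of cluster variables}

Notice first that the weights of the variables of any cluster span $V^*$. Indeed, $x_{i,1}$ is a homogeneous Laurent polynomial in these variables, so that $\varpi_i$ is an integer combination of their weights.

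\begin{lemma}\label{lemm::wall}
Let $x$ and $y$ be compatible cluster variables, and let $\alpha$ be a root such that $\langle x,\alpha\rangle>0>\langle y,\alpha\rangle$. Then $y=s_\alpha x$, and no other root satisfies these inequalities.
\end{lemma}
\begin{proof}
Let $\bu$ be a cluster containing $x$ and $y$. Put $a=\langle x,\alpha\rangle$, $b=-\langle y,\alpha\rangle$ and $M=x^by^a$. Then $\langle M,\alpha\rangle=0$, and Proposition~\ref{prop::action} gives
\[
 x^by^a=(s_\alpha x)^b(s_\alpha y)^a.
\]
The right-hand side is a monomial in the cluster $s_\alpha\bu$. The left-hand side is its Laurent expansion in $\bu$, and has no negative exponent. By Theorem~\ref{theo::proper}, both $s_\alpha x$ and $s_\alpha y$ belong to $\bu$. Since $\bu$ is algebraically independent, $s_\alpha x$ is $x$ or $y$. But $\langle s_\alpha x,\alpha\rangle=-a<0$, so $s_\alpha x=y$.

Now let $z\in\bu\setminus\{x,y\}$. If $\langle z,\alpha\rangle<0$, then what we have just proved, applied to the pair $(x,z)$, gives $z=s_\alpha x=y$. If $\langle z,\alpha\rangle>0$, then applied to $(z,y)$ it gives $z=s_\alpha y=x$. Therefore $\langle z,\alpha\rangle=0$. We also have $\langle xy,\alpha\rangle=0$, because $y=s_\alpha x$.

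Let $H\subset V^*$ be spanned by $\wt(xy)$ and the weights of the elements of $\bu\setminus\{x,y\}$. This subspace does not depend on $\alpha$, and $H+\bR\wt(x)=V^*$. Its annihilator has dimension at most $1$ and contains every root which satisfies the inequalities. By (W2), any such root is $\alpha$ or $-\alpha$, and $-\alpha$ does not satisfy them.
\end{proof}

For a cluster $\bu$, let $N(\bu)$ be the union of the sets $N(\wt(x))$ for $x\in\bu$.

\begin{lemma}\label{lemm::finite}
If $\bu'$ is obtained from $\bu$ by one mutation, then $N(\bu')\setminus N(\bu)$ has at most $n$ elements. In particular, $N(\bu)$ is finite for every cluster $\bu$, and the weight of every cluster variable is in the orbit of a dominant weight.
\end{lemma}
\begin{proof}
Let $x'$ be the new variable, and let $\alpha\in N(\bu')\setminus N(\bu)$. Then $\langle x',\alpha\rangle<0$, and $\langle z,\alpha\rangle\geq0$ for each of the $n-1$ variables $z$ which are not mutated. By Lemma~\ref{lemm::wall}, for each such $z$ there is at most one such $\alpha$ with $\langle z,\alpha\rangle>0$. The weights of these $n-1$ variables span a subspace of codimension at most $1$ in $V^*$, so at most one positive root pairs to zero with all of them. This proves the bound. The other assertions follow, since $N(\bx)$ is empty.
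\end{proof}

\begin{proposition}\label{prop::dichotomy}
Let $x$ and $y$ be compatible cluster variables. There exists $w\in W$ such that $\wt(wx)$ is dominant, and such that either $\wt(wy)$ is dominant or $wy=s_jwx$ for some $j\in I$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lemm::finite}, there are elements $w$ for which $\wt(wx)$ is dominant. Among them, choose one for which the finite set $N(\wt(wy))$ has the fewest elements. Assume that $\wt(wy)$ is not dominant, and let $j$ be such that $\langle wy,\alpha_j\rangle<0$. If $\langle wx,\alpha_j\rangle$ were zero, then $s_jw$ would contradict the choice of $w$, by \eqref{eq::descent}. Thus $\langle wx,\alpha_j\rangle>0$, and Lemma~\ref{lemm::wall} gives $wy=s_jwx$.
\end{proof}

A cluster variable of weight zero would be fixed by $W$, and would force all the orbits of $W$ in $X(Q)$ to be bounded. We now exclude this.

\begin{proposition}\label{prop::nonzero}
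If $C$ is not of finite type, then no cluster variable has weight zero.
\end{proposition}
\begin{proof}
Assume that $z$ has weight zero, and let $\bu$ be a cluster containing it. For a non-zero $h\in\cF$, viewed as a rational function in $\bu$, let $\nu(h)$ be minus its order of vanishing along $z=0$. Then $\nu(hh')=\nu(h)+\nu(h')$. If $h$ and $h'$ are subtraction-free in $\bu$, then their lowest terms in $z$ cannot cancel, so that
\begin{equation}\label{eq::max}
 \nu(h+h')=\max(\nu(h),\nu(h')).
\end{equation}
This applies to all Laurent monomials in cluster variables and to their sums. For a cluster variable $x$, we have $\nu(x)=d_z^{\bu}(x)$.

The involution $s_i$ fixes $z$, so the cluster $s_i\bu$ also contains $z$. By Theorem~\ref{theo::denominators},
\[
 \nu(s_ix_{i,1})=d_z^{\bu}(s_ix_{i,1})=d_z^{s_i\bu}(x_{i,1})=\nu(x_{i,1}).
\]
Since $s_ix_{i,1}=f_ix_{i,1}$, this means that $\nu(f_i)=0$. By \eqref{eq::max}, we get
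\begin{equation}\label{eq::inequality}
 \nu(x_{i,a})+\nu(x_{i,a+1})-\nu(p_{i,a})\geq 0
 \qquad\text{for all $i$ and $a$.}
\end{equation}

Put $D_i=\sum_a\nu(x_{i,a})$. The initial variables have non-zero weights, so they differ from $z$, and $D_i\geq0$ by Theorem~\ref{theo::denominators}. The sum over $a$ of the left-hand sides of \eqref{eq::inequality} is $\sum_jc_{ij}D_j$. Hence $CD\geq0$, and (W4) implies that $CD=0$. All the inequalities \eqref{eq::inequality} are therefore equalities. Substituting them in \eqref{eq::initial}, we obtain
\[
 \nu(\hy_{i,a})=\nu(x_{i,a-1})+\nu(p_{i,a})-\nu(x_{i,a+1})-\nu(p_{i,a-1})=0.
\]

If $\nu(\hy_k)=0$, then $\nu(1+\hy_k)=0$ by \eqref{eq::max}. It follows from \eqref{eq::y}, by induction, that $\nu$ vanishes on the $\hy_k$ of every seed. Consider a seed with cluster $\bu$, and let $j$ be the vertex of $z$. In this seed, $\nu(\hy_k)=-b_{jk}$ for all $k$. So $j$ is an isolated vertex of a connected quiver with at least two vertices, a contradiction.
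\end{proof}

\section{Flats in cluster complexes}

\begin{definition}
The graph $\Gamma(C)$ has as vertices the weights $w\varpi_i$, for $w\in W$ and $i\in I$. Its edges are the pairs $\{w\varpi_i,w\varpi_j\}$ with $i\neq j$, and the pairs $\{w\varpi_i,ws_i\varpi_i\}$.
\end{definition}

The edges of the first kind form the $1$-skeleton of the Coxeter complex of $W$. The graph is connected, since $w\varpi_j=ws_i\varpi_j$ for $j\neq i$. We give it its path metric.

\begin{theorem}\label{theo::retract}
Assume that $C$ is not of finite type, and let $m\geq2$. There are $W$-equivariant maps on vertices
\[
 \iota:\Gamma(C)\longrightarrow X(Q_m(C)),
 \qquad
 \rho:X(Q_m(C))\longrightarrow\Gamma(C)
\]
which do not increase distances and such that $\rho\iota$ is the identity. In particular, $\iota$ is an isometric embedding.
\end{theorem}
\begin{proof}
Put $\iota(w\varpi_i)=wx_{i,1}$. By (W3), the orbits of the $\varpi_i$ are disjoint, and the stabilizer of $\varpi_i$ is generated by the $s_j$ with $j\neq i$. These fix $x_{i,1}$ by \eqref{eq::action}, so $\iota$ is well defined and equivariant. The variables $x_{i,1}$ and $x_{j,1}$ lie in the initial cluster, and the variables $x_{i,1}$ and $s_ix_{i,1}$ lie in the cluster of Lemma~\ref{lemm::twins}. Thus $\iota$ sends edges to edges.

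Let $x$ be a cluster variable. By Lemma~\ref{lemm::finite} and Proposition~\ref{prop::nonzero}, we can write $\wt(x)=w\lambda$ with $\lambda$ dominant and non-zero. Let $i$ be the least index such that $\lambda(\alpha_i)>0$, and put $\rho(x)=w\varpi_i$. By (W3), $\lambda$ is determined by $x$, and $w$ is determined up to right multiplication by reflections $s_j$ with $\lambda(\alpha_j)=0$. These reflections fix $\varpi_i$. Hence $\rho$ is well defined and equivariant. Since $wx_{i,1}$ has weight $w\varpi_i$, the composition $\rho\iota$ is the identity.

It remains to show that $\rho(x)$ and $\rho(y)$ are equal or adjacent whenever $x$ and $y$ are compatible. By equivariance, we can assume that the element $w$ of Proposition~\ref{prop::dichotomy} is the identity. Then $\rho(x)=\varpi_i$ for some $i$. If $\wt(y)$ is dominant, then $\rho(y)=\varpi_j$ for some $j$. Otherwise $y=s_jx$ for some $j$, and $\rho(y)=s_j\varpi_i$; this equals $\varpi_i$ if $j\neq i$ and is adjacent to $\varpi_i$ if $j=i$. The claim holds in every case.
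\end{proof}

We can now answer Question~\ref{ques::flats}.

\begin{corollary}\label{coro::flats}
Let $C$ be a symmetric Cartan matrix of affine type with $d+1$ rows, and let $m\geq2$.
\begin{enumerate}
 \item The graph $X(Q_m(C))$ contains a quasi-flat of dimension $d$.
 \item It has no quasi-isometric embedding into a product of fewer than $d$ Gromov hyperbolic geodesic spaces.
\end{enumerate}
In particular, for every $d\geq1$, there is a quiver with $2d+2$ vertices whose cluster complex contains a quasi-flat of dimension $d$.
\end{corollary}
\begin{proof}
The group $W$ acts on the connected graph $\Gamma(C)$ with finitely many orbits of vertices and edges. The stabilizers of vertices are finite by (W3) and (W5). So $\Gamma(C)$ is locally finite, and the action is proper and cocompact. The same holds for the action of the subgroup $\bZ^d$ of (W5). By the \v{S}varc--Milnor lemma \cite[Proposition I.8.19]{BH99}, any orbit map $\bZ^d\to\Gamma(C)$ is a quasi-isometry. Composing it with $\iota$ proves (1).

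Suppose that $X(Q_m(C))$ embeds quasi-isometrically into a product of $k$ hyperbolic geodesic spaces. Then so does $\bR^d$. Passing to asymptotic cones, we get a bi-Lipschitz embedding of $\bR^d$ into a product of $k$ real trees. The image of a closed ball lies in a product of $k$ compact subsets of real trees, which has topological dimension at most $k$. Hence $d\leq k$, which proves (2).

For the last assertion, take $C$ of type $A_d^{(1)}$ and $m=2$.
\end{proof}

In \cite{Ish19}, the cluster analogues of pseudo-Anosov classes are defined by the condition that no non-trivial power fixes a point of the cluster complex. In a mapping class group, a free abelian subgroup containing a pseudo-Anosov class is cyclic. For cluster algebras, there is no bound on the rank.

\begin{corollary}
For $C$ and $m$ as in Corollary~\ref{coro::flats}, there is a group of cluster automorphisms isomorphic to $\bZ^d$ whose non-trivial elements $g$ all satisfy
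\[
 \lim_{k\to\infty}\frac{\dist(x,g^kx)}{k}>0
\]
for every vertex $x$ of $X(Q_m(C))$. In particular, no non-trivial element of this group preserves a non-empty simplex of the cluster complex.
\end{corollary}
\begin{proof}
Take the subgroup $\bZ^d$ of $W$. The limit exists by subadditivity, and is independent of $x$ by the triangle inequality. For $x=x_{1,1}$ it is positive, because we saw in the previous proof that the orbit map of $\bZ^d$ is a quasi-isometric embedding. An element preserving a non-empty simplex would have a bounded orbit.
\end{proof}

\section{Exchange graphs}

Lemma~\ref{lemm::finite} also gives information on the exchange graph, whose vertices are the seeds up to relabelling and whose edges are the mutations. Here $C$ is again any indecomposable symmetric generalized Cartan matrix with $r\geq2$ rows.

\begin{corollary}
Let $t_0$ be the initial seed of $Q_m(C)$. In the exchange graph, we have
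\[
 \frac{\ell(w)}{mr}\leq\dist(t_0,wt_0)\leq(2m-2)\,\ell(w)
\]
for all $w\in W$. Thus $W$ is quasi-isometrically embedded in the exchange graph.
\end{corollary}
\begin{proof}
The seed of Lemma~\ref{lemm::twins} is fixed by $s_i$ and is reached from $t_0$ by $m-1$ mutations. So $\dist(t_0,s_it_0)\leq2m-2$, and the upper bound follows. The weights of the variables of $w\bx$ are the $w\varpi_i$. Hence $N(w\bx)$ is the set of positive roots which $w^{-1}$ makes negative, and it has $\ell(w)$ elements. The lower bound now follows from Lemma~\ref{lemm::finite}.
\end{proof}

If $C$ is of finite type, then $Q_m(C)$ has a reddening sequence \cite{IIO21}. We close with the converse.

\begin{corollary}\label{coro::reddening}
If $C$ is not of finite type, then $Q_m(C)$ has no reddening sequence.
\end{corollary}
\begin{proof}
A reddening sequence ends in a seed whose $\mathbf{c}$-vectors are the negatives of the standard basis vectors \cite[Proposition 2.10]{BDP14}. By tropical duality \cite{NZ12}, the same is true of its $\mathbf{g}$-vectors. A cluster variable with $\mathbf{g}$-vector $\mathbf{g}$ is the product of $\bx^{\mathbf{g}}$ and a polynomial in the $\hy_{i,a}$ \cite[Corollary 6.3]{FZ07}. So the weights of the final cluster $\bu$ are the $-\varpi_i$, and $N(\bu)=\Phi^+$. This set is infinite by (W4), contradicting Lemma~\ref{lemm::finite}.
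\end{proof}

\end{document}
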